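\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}}

\title{Time-dependent defects in the KdV equation:\\ general solution and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the Korteweg-de Vries equation with finitely many B\"acklund defects moving along arbitrary non-intersecting $C^1$ paths, for all smooth, rapidly decaying, compatible data. The solution is unique and is given by Wronskians that do not depend on the paths. It blows up exactly when a defect meets a zero of an adjacent Wronskian, and the scattering data determine the speeds needed to avoid this. For one defect, the solution is global along every path if and only if two quadratic forms of the data are nonnegative, whereas a non-real eigenvalue forces blow-up along every path. We also show that the peakon of Xia and Zhou is orbitally stable, and that arbitrarily small perturbations of their two-humped wave blow up.

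\noindent {\bf Keywords:}\quad integrable defect, B\"acklund transformation, inverse scattering, blow-up
\end{abstract}

\section{Introduction}

A B\"acklund transformation (BT) frozen at one point of space defines a defect that retains much of the structure of an integrable field theory \cite{BCZ2004,CZ2006}. Such systems have infinitely many conserved quantities \cite{HK2008,Caudrelier2008} and have been treated by $r$-matrix methods \cite{AD2012,CK2015}. Uniformly moving defects appeared in \cite{BCZ2005}. Xia and Zhou \cite{XZ} allowed arbitrary $C^1$ paths, extended the Lagrangians, the conservation laws and the $r$-matrix argument to that setting, and found peaked solitons (peakons) of the defect Korteweg-de Vries (KdV) equation.

These integrability results concern solutions that are assumed to exist. The known solutions are special ones, namely solitons \cite{CZ2006,XZ,Gruner} and finite-gap solutions \cite{CP2017}. Corrigan and Parini \cite{CP2017} obtain the latter by placing a solution on one side of the defect and its BT on the other, and the same construction is proposed for moving defects in \cite[Remark 3]{XZ}. It does not start from initial data. For KdV there is a further obstacle: a BT can create poles, so that a fast soliton may leave the defect as a singularity \cite{CZ2006}. For general data neither of the two fields continues smoothly to the whole line under the BT. To our knowledge, the Cauchy problem has not been solved even for one fixed defect.

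The purpose of this paper is to integrate the defect KdV equation for general data and any number of moving defects. Our main result, proposition \ref{main}, gives the unique solution and its exact interval of existence, with no smallness or genericity assumption. The conservation laws hold along every path, but existence depends on the motion. Proposition \ref{speed} determines the critical speeds. For one defect, proposition \ref{complex} exhibits data that blow up along every path, and proposition \ref{criterion} characterizes the data that are global along every path. We then apply these results to the stability of the peakons.

We use several known ideas. Inverse scattering for KdV solutions with poles goes back to \cite{APP}, and its relation to indefinite metrics is studied in \cite{GN}. The link between positivity and pole-free Miura transformations is developed in \cite{GSS,KPST}. We also use Kato's smoothing identity \cite{Kato} and a contour argument of vanishing lemma type \cite{Zhou}.

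Section 2 collects facts about the KdV equation on the line. Section 3 formulates the defect problem and proves uniqueness, and section 4 constructs the solution. Section 5 treats global existence and blow-up, section 6 treats the peakons, and section 7 lists what remains open.

\section{KdV equation, scattering data and BT}

The KdV equation
\begin{equation}\label{kdv}
u_t+u_{xxx}+6uu_x=0
\end{equation}
is the compatibility condition of $L_u\phi=\lambda\phi$ and $\phi_t=P_u\phi$, where
\[
L_u=-\partial_x^2-u,\qquad P_u=-4\partial_x^3-6u\partial_x-3u_x=4\partial_xL_u-2u\partial_x+u_x .
\]
We write $\lambda=k^2$, $\theta=kx+4k^3t$, $[g,f]=gf_x-g_xf$ and $\C_+=\{\operatorname{Im}k>0\}$. A function of $k$ is called \emph{symmetric} if $h(-\bar k)=\overline{h(k)}$. \emph{Rapid decay} means decay faster than any power, together with all derivatives, locally uniformly in the parameters.

Real Schwartz data give a global Schwartz solution $q$ of (\ref{kdv}) \cite{Kato}. The following facts are standard \cite{Marchenko,DT}. The Jost solutions $F\sim e^{i\theta}$ ($x\to+\infty$) and $G\sim e^{-i\theta}$ ($x\to-\infty$) solve both Lax equations. They are symmetric, holomorphic in $\C_+$ and smooth up to $\R$, and
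\begin{equation}\label{largek}
\partial_x^rF=(ik)^re^{i\theta}(1+O(k^{-1})),\qquad \partial_x^rG=(-ik)^re^{-i\theta}(1+O(k^{-1}))
\end{equation}
as $k\to\infty$ in $\overline{\C}_+$. The functions $a_q=[G,F]$ and $b_q=[G(k),F(-k)]$ do not depend on $(x,t)$, and
\begin{equation}\label{scatq}
2ikG(k)=a_qF(-k)-b_qF(k),\qquad k\in\R .
\end{equation}
For $k\in\C_+$, both $e^{-i\theta}F-1$ and $e^{i\theta}G-a_q/(2ik)$ decay rapidly at $+\infty$. The mirror statement holds at $-\infty$.

We need the inverse scattering theorem in the following form.

\medskip\noindent{\bf (IS)} \emph{Let $A$ be holomorphic and zero-free in $\C_+$ and smooth up to $\R$, with $A=2ik+O(1)$ at infinity and polynomially bounded derivatives on $\R$. Let $B$ be a Schwartz function. Suppose that $A,B$ are symmetric, $|A|^2-|B|^2=4k^2$ on $\R$, and $A(0)=B(0)$. Then $(A,B)=(a_q,b_q)$ for a real Schwartz potential $q$ with $L_q\geq0$.}\medskip

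This is \cite[Theorem 3.5.1]{Marchenko} applied to $r=-B/A$. Indeed, $1-|r|^2\geq Ck^2/(1+k^2)$ with $C>0$, the function $A(1+r)$ vanishes at $0$, and both reflection coefficients $-B(\pm k)/A(k)$ are Schwartz functions. The last property passes to $q$ through the two Marchenko equations.

We also need the Darboux--Crum transformation \cite{Crum,MS1991}. Let $K$ be a finite-dimensional real space of solutions of $\phi_t=P_q\phi$ with $L_qK\subset K$. For a basis $\phi_1,\dots,\phi_d$ put
\begin{equation}\label{crum}
\tau=\Wr(\phi_1,\dots,\phi_d),\qquad D\phi=\Wr(\phi_1,\dots,\phi_d,\phi)/\tau,\qquad u=q+2(\ln|\tau|)_{xx}.
\end{equation}
Where $\tau\neq0$, the function $u$ solves (\ref{kdv}), $L_uD=DL_q$, and $D$ maps solutions of $\phi_t=P_q\phi$ to solutions of $\phi_t=P_u\phi$.

\begin{lemma}\label{tau}
Suppose that $L_q\geq0$ and that $L_q|_K$ has no eigenvalue in $[0,\infty)$. Then every zero of $\tau(\cdot,t)$ has finite order. As $x\to\pm\infty$,
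\[
\tau=C_\pm(t)e^{\sigma_\pm x}(1+\text{a rapidly decaying function}),\qquad C_\pm(t)\neq0,
\]
and the coefficients of $D$ converge. Their limits and $\sigma_\pm$ do not depend on $t$.
\end{lemma}
{\bf Proof}
The elements of $K$ solve one linear ODE $p(L_q)\phi=0$. At any point we can therefore choose a basis with distinct finite orders of vanishing. This proves the first claim.

Let $k_0^2$, with $k_0\in\C_+$, be an eigenvalue of $L_q|_K$. Since $a_q(k_0)\neq0$, its generalized eigenspace lies in the direct sum of the spans of the chains $\{\partial_k^rF(k_0)\}$ and $\{\partial_k^rG(k_0)\}$. On each chain $L_q$ acts as one Jordan block, whose invariant subspaces are spanned by initial segments. Hence the generalized eigenspace has a basis consisting of $\partial_k^rF$, $r<r_1$, and of $\partial_k^rG$ plus a combination of derivatives of $F$, $r<r_2$. After a triangular change of basis depending on $t$, these functions have at $+\infty$ the form $e^{\pm ik_0x}(x^r+\text{rapidly decaying})$. Their leading terms, taken over all $k_0$, form a fundamental system of a fixed ODE with constant coefficients. The claims at $+\infty$ follow, and $-\infty$ is treated in the same way. \QEDB

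Finally, for $\kappa>0$ the BT can be written as
\begin{equation}\label{BT}
u=\kappa^2-W_x-W^2,\qquad \tilde u=\kappa^2+W_x-W^2,
\end{equation}
\begin{equation}\label{gardner}
Z:=W_t+W_{xxx}+6(\kappa^2-W^2)W_x=0 .
\end{equation}
By Miura's identity \cite{Miura}, the substitutions (\ref{BT}) turn the left side of (\ref{kdv}) into $-(\partial_x+2W)Z$ and $(\partial_x-2W)Z$. If $\psi$ solves the Lax pair of $u$ at $\lambda=-\kappa^2$, then $W=\psi_x/\psi$ solves (\ref{gardner}) and the first equation of (\ref{BT}).

\section{KdV equation with time-dependent defects}

\subsection{Defect conditions}

Let $\tilde u$ and $u$ be the fields to the left and to the right of $x=c(t)$. The defect conditions with parameter $\kappa>0$ require, for some real function $w(t)$, that at $x=c(t)$
\begin{subequations}\label{D}
\begin{align}
\tilde u+u&=2(\kappa^2-w^2),\label{D1}\\
(\tilde u+u)_x&=-2w(\tilde u-u),\label{D2}\\
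(\tilde u+u)_{xx}&=-(\tilde u-u)^2-2w(\tilde u-u)_x,\label{D3}\\
2w'&=c'(\tilde u-u)-(\tilde u-u)_{xx}-3(\tilde u^2-u^2).\label{D4}
\end{align}
\end{subequations}

{\bf Remark 1.} In the notation of \cite{XZ}, $\beta=2\kappa$ and $2w$ is the jump of the KdV potential. Equations (\ref{D1}) and (\ref{D3}) are the potential-form conditions of \cite[section 3.2.2]{XZ}, equation (\ref{D2}) is the first KdV condition of \cite[section 3.1]{XZ}, and (\ref{D4}) is the difference of the two potential KdV equations. We impose all four. Eliminating $w$ leaves three conditions, the number required by the two half-line problems.

Fix $\kappa_1,\dots,\kappa_n>0$ and $C^1$ functions $c_1(t)<\dots<c_n(t)$ on $\R$. They divide the line into closed intervals $I_0(t),\dots,I_n(t)$, numbered from left to right.

\begin{definition}
A solution on a time interval containing $0$ consists of real functions $u_0,\dots,u_n$ and real $C^1$ functions $w_1(t),\dots,w_n(t)$ such that
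\begin{itemize}
\item $u_j$ solves (\ref{kdv}) for $x\in I_j(t)$, all its derivatives are continuous up to the boundary, and $u_0$, $u_n$ decay rapidly;
\item (\ref{D}) holds with $(\tilde u,u,w,\kappa,c)=(u_{j-1},u_j,w_j,\kappa_j,c_j)$ for each $j$.
\end{itemize}
Smooth, rapidly decaying initial data are called compatible if, for each $j$, the Taylor series of $u_{j-1}$ and $u_j$ at $c_j(0)$ satisfy (\ref{BT}) with $\kappa=\kappa_j$, for a formal power series $\mathcal W_j$ with constant term $w_j(0)$.
\end{definition}

The next lemma shows that compatibility is necessary.

\begin{lemma}\label{local}
For a solution on a compact time interval, each defect has a neighborhood $|x-c(t)|\leq\delta$ carrying a smooth solution $W$ of (\ref{gardner}) such that $W(c(t),t)=w(t)$ and each equation of (\ref{BT}) holds on its own side of the defect. Conversely, the existence of such a $W$ implies (\ref{D}).
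\end{lemma}
{\bf Proof}
We first work with formal series in $y=x-c(t)$, on which $\partial_t$ acts as $d/dt-c'\partial_y$. Define $\mathcal W$ by $2\mathcal W_x=\tilde u-u$, with constant term $w$. The series
\[
2\mathcal W_t+(\tilde u-u)_{xx}+3(\tilde u^2-u^2)
\]
has zero $x$-derivative by (\ref{kdv}) and zero constant term by (\ref{D4}). With $s=\tilde u+u$ we thus have
\[
\mathcal W_t=-\mathcal W_{xxx}-3s\mathcal W_x,\qquad s_t=-s_{xxx}-3ss_x-12\mathcal W_x\mathcal W_{xx}.
\]
It follows that $E=s-2(\kappa^2-\mathcal W^2)$ satisfies
\[
E_t+E_{xxx}+3sE_x=0 .
\]
Conditions (\ref{D1})--(\ref{D3}) say that $E=O(y^3)$. If $E=O(y^r)$ for all $t$, with $r\geq3$, then $E_{xxx}=O(y^{r-1})$ and so $E=O(y^{r+2})$. Hence $E=0$, and $\mathcal W$ satisfies (\ref{BT}) and (\ref{gardner}) formally.

Now solve the first equation of (\ref{BT}) for $W$ to the right of the defect and the second to the left, starting from $w(t)$. Both one-sided Taylor series equal $\mathcal W$, so $W$ is smooth in $x$ and $Z=0$ at the defect. By Miura's identity, $Z$ solves a homogeneous first-order ODE on each side. Thus $Z=0$, and this equation gives smoothness in $t$. The converse follows by differentiating (\ref{BT}) and using (\ref{gardner}). \QEDB

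\subsection{Uniqueness}

\begin{proposition}\label{unique}
Two solutions with the same initial data and the same paths coincide.
\end{proposition}
{\bf Proof}
The reflection $(x,t)\to(-x,-t)$ exchanges $u$ with $\tilde u$ and preserves (\ref{D}), so it suffices to work on $[0,T]$. By lemma \ref{local}, the fields $u_{j-1}$ and $u_j$ of each solution extend, as solutions of (\ref{kdv}), to the strip $|x-c_j(t)|\leq2\delta$. We take $\delta$ so small that the strips are disjoint. Let $v_j$ and $z_j$ be the differences of the two $u_j$ and of the two $W_j$, and let $\Sigma_j$ be the sum of the two $W_j$. In the $j$th strip,
\begin{equation}\label{diff}
v_j=-\partial_xz_j-\Sigma_jz_j,\qquad v_{j-1}=\partial_xz_j-\Sigma_jz_j .
\end{equation}

Choose smooth monotone functions $\zeta_1,\zeta_2$ as follows. The function $\zeta_1$ rises from $0$ to $1$ on $[-2\delta,2\delta]$, with positive derivative inside this interval, and $\zeta_2$ falls from $1$ to $0$ on $[0,\delta]$. Fix $\epsilon>0$ with $2\epsilon|\zeta_2'|\leq\zeta_1'$, and put
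\[
\chi_j=\epsilon^{n-j}\zeta_1(x-c_j)\zeta_2(x-c_{j+1}),\qquad \mu_j=\int\zeta_1'(x-c_j)z_j\,dx,
\]
\[
\mathcal N=\sum_{j=0}^n\int\chi_jv_j^2\,dx+\sum_{j=1}^n\mu_j^2 ,
\]
omitting the factors that involve $c_0$ or $c_{n+1}$.

The weight $\chi_j$ is bounded below on $I_j(t)$. Integrate the first equation of (\ref{diff}) to the right of $c_j$ and the second to the left. This gives $z_j=z_j(c_j)e_j+O(\mathcal N^{1/2})$, where $e_j$ is bounded above and below by positive constants. The definition of $\mu_j$ then bounds $z_j(c_j)$. By (\ref{diff}), the norms $\|z_j\|_{H^1}$, $\|v_j\|_{L^2}$ and $\|v_{j-1}\|_{L^2}$ on the whole strip are $O(\mathcal N^{1/2})$.

Integration by parts in (\ref{gardner}) and (\ref{kdv}) now gives
\[
|\mu_j'|\leq C\mathcal N^{1/2},\qquad \frac{d}{dt}\int\chi_jv_j^2\,dx\leq-3\int\partial_x\chi_j\,(\partial_xv_j)^2dx+C\mathcal N .
\]
After summation over $j$, the derivative terms in the $j$th strip are
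\[
-3\epsilon^{n-j}\int\left(\zeta_1'(\partial_xv_j)^2-\epsilon|\zeta_2'|(\partial_xv_{j-1})^2\right)dx .
\]
Since $v_{j-1}=-v_j-2\Sigma_jz_j$, our choice of $\epsilon$ bounds this above by $C\mathcal N$. Thus $\mathcal N'\leq C\mathcal N$, and $\mathcal N(0)=0$ gives $\mathcal N=0$. \QEDB

\section{Integration of the time-dependent defect system}

We attach scattering data to the initial fields and remove the discrete spectrum. What remains belongs to an ordinary Schwartz potential, and all the fields turn out to be Darboux--Crum transforms of it. In sections 4.1 and 4.2 we fix compatible data and set $t=0$.

\subsection{Scattering data}

The operator $\partial_x-\mathcal W_j$ acts on the Cauchy data $(\phi,\phi_x)^T$ at $c_j$ of a solution of $L_{u_j}\phi=\lambda\phi$ by the defect matrix
\[
B_j(\lambda)=\begin{pmatrix}-w_j&1\\ w_j^2-\kappa_j^2-\lambda&-w_j\end{pmatrix},\qquad \det B_j=\lambda+\kappa_j^2 .
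\]
Define solutions $f_j,g_j$ of $L_{u_j}\phi=k^2\phi$ on $I_j$ as follows. Let $f_n\sim e^{ikx}$ and $g_0\sim e^{-ikx}$ be the Jost solutions at $+\infty$ and $-\infty$. At $c_j$, pass from $f_j$ to $f_{j-1}$ by $B_j$, and from $g_{j-1}$ to $g_j$ by the adjugate of $B_j$. Then
\[
a(k)=[g_j(k),f_j(k)],\qquad b(k)=[g_j(k),f_j(-k)]
\]
are symmetric and independent of $x$ and $j$, and $a(0)=b(0)$. Put $\Pi_j=\prod_{\nu\leq j}(k^2+\kappa_\nu^2)$ and $\Pi=\Pi_n$. For real $k$, taking Wronskians gives
\begin{equation}\label{scat}
2ikg_n=af_n(-k)-bf_n(k),\qquad 2ikf_0=ag_0(-k)-b(-k)g_0(k).
\end{equation}
Since $[g_n(k),g_n(-k)]=2ik\Pi$, we obtain
\begin{equation}\label{unit}
|a|^2-|b|^2=4k^2\Pi .
\end{equation}

\begin{lemma}\label{ab}
The function $a$ is holomorphic in $\C_+$ and smooth up to $\R$. It has finitely many zeros, and $a=2(ik)^{n+1}(1+O(k^{-1}))$. Its derivatives on $\R$ are polynomially bounded. The function $b$ belongs to the Schwartz class.
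\end{lemma}
{\bf Proof}
The Volterra equations on the intervals $I_j$ and the form of $B_j$ give holomorphy, smoothness and polynomial bounds for all $k$-derivatives on $\R$. They also give
\[
f_j=(ik)^{n-j}e^{ikx}(1+O(k^{-1})),\qquad g_j=(ik)^je^{-ikx}(1+O(k^{-1})),
\]
with the corresponding formulas for $x$-derivatives. This yields the asymptotics of $a$. By (\ref{unit}), the only possible real zero of $a$ is $k=0$, and then $a'(0)\neq0$. So the zeros cannot accumulate.

For real $k\to\infty$, the logarithmic $x$-derivatives of $g_0(k)$ and $f_n(-k)$ have the usual WKB expansion. It is the unique formal solution $\Gamma=-ik+O(k^{-1})$ of $\Gamma_x+\Gamma^2=-k^2-u_j$, whose coefficients are differential polynomials in $u_j$. A solution having this expansion at one point of $I_j$ has it throughout $I_j$. By compatibility, $\partial_x-\mathcal W_j$ carries the formal solution $\exp\int\Gamma$ for $u_j$ to a multiple of the one for $u_{j-1}$. The expansion therefore survives each defect, and $g_n(k)$ and $f_n(-k)$ have logarithmic derivatives that agree to all orders. Thus $b=O(k^{-r})$ for every $r$. Interpolation with the polynomial bounds gives the same for the derivatives of $b$. \QEDB

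\subsection{Wronskian representation of the data}

Let $k_1,\dots,k_m$ be the zeros of $a$ in $\C_+$, repeated according to multiplicity. This list is invariant under $k\to-\bar k$. The zeros need not be imaginary or simple. Introduce the symmetric functions
\[
Q(k)=\prod_{l=1}^m i(k+k_l),\qquad S(k)=\prod_{j=1}^n(ik-\kappa_j),\qquad N_j(k)=\frac{(-1)^mQ(k)S(-k)}{\Pi_j}.
\]
The polynomials $Q$ and $S$ have no zeros in $\overline\C_+$, and $S(k)S(-k)=\Pi$. By lemma \ref{ab}, (\ref{unit}) and (IS), there is a real Schwartz potential $q$ with $L_q\geq0$ and
\begin{equation}\label{q}
a_q=\frac{(-1)^mQ(k)\,a(k)}{Q(-k)S(k)},\qquad b_q=\frac{(-1)^mb(k)}{S(k)} .
\end{equation}

\begin{lemma}\label{rep}
There are $L_q$-invariant spaces $K_n\subset\dots\subset K_0$ of smooth real functions on $\R$, with $\dim K_j=m+n-j$, whose Wronskians $\tau_j$ and operators $D_j$ in (\ref{crum}) have the following properties. On $I_j$ we have $\tau_j\neq0$, $u_j=q+2(\ln|\tau_j|)_{xx}$ and
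\begin{equation}\label{fg}
f_j=D_jF/Q,\qquad g_j=D_jG/N_j .
\end{equation}
Moreover $w_j=(\ln|\tau_{j-1}/\tau_j|)_x$ at $c_j$, the operator $L_q$ acts on $K_{j-1}/K_j$ as $-\kappa_j^2$, and $L_q|_{K_0}$ has no eigenvalue in $[0,\infty)$.
\end{lemma}
{\bf Proof}
For $x\in I_j$ and $k\in\overline\C_+\setminus\{0\}$, let $M_j(x,k)$ be the matrix that sends the Cauchy data of $F$ and $G$ to those of $Qf_j$ and $N_jg_j$. It is holomorphic in $\C_+$, since $a_q$ has no zeros there and $N_j$ has no poles there. It grows at most polynomially, and it is $O(k^{-1})$ at $k=0$. Also
\begin{equation}\label{det}
\det M_j=\frac{QN_ja}{a_q}=\prod_{l}(\lambda-k_l^2)\prod_{\nu>j}(\lambda+\kappa_\nu^2).
\end{equation}
By (\ref{scat}) and (\ref{q}), the pair $(Qf_n,N_ng_n)$ satisfies the relation (\ref{scatq}). Both $Qf_j$ and $N_jg_j$ pass from $I_j$ to $I_{j-1}$ by the matrix $B_j(k^2)$, so the relation holds for every $j$. For real $k\neq0$, the matrices $M_j(x,k)$ and $M_j(x,-k)$ therefore agree on the Cauchy data of $F(\pm k)$, and are equal. By Morera's theorem $M_j$ is a holomorphic function of $\lambda\neq0$. The singularity $O(|\lambda|^{-1/2})$ is removable. Hence $M_j$ is a polynomial in $\lambda$, with real coefficients that are smooth in $x$.

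Write its first row as $(\sum\alpha_r\lambda^r,\sum\beta_r\lambda^r)$ and put $D_j=\sum(\alpha_r+\beta_r\partial_x)L_q^r$. Then (\ref{fg}) holds. Comparison with (\ref{largek}) shows that $D_j$ is monic of order $m+n-j$. The differential operator $L_{u_j}D_j-D_jL_q$ annihilates $F(k)$ for every $k$, so it is zero. Consequently $K_j=\ker D_j$ is $L_q$-invariant. Its elements solve an ODE $p(L_q)\phi=0$ and so extend uniquely to $\R$. The Wronskian $\tau_j$ has no zeros on $I_j$, and the second coefficient of $D_j$ is $-\partial_x\tau_j/\tau_j$. The coefficient of $\partial_x^{m+n-j}$ in $L_{u_j}D_j=D_jL_q$ gives the formula for $u_j$.

By compatibility and the definition of $B_j$, the Taylor series of $D_{j-1}F$ and $(\partial_x-\mathcal W_j)D_jF$ at $c_j$ agree for every $k$. Thus
\begin{equation}\label{fact}
D_{j-1}=(\partial_x-\mathcal W_j)D_j
\end{equation}
as operators with formal coefficients. For $\phi\in K_j$, the function $D_{j-1}\phi$ vanishes to infinite order at $c_j$ and is annihilated by $p(L_{u_{j-1}})$. It is therefore zero, and $K_j\subset K_{j-1}$.

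Now $\psi_j=\tau_{j-1}/\tau_j$ spans $D_jK_{j-1}$, so it is an eigenfunction of $L_{u_j}$ whose eigenvalue is that of $L_q$ on $K_{j-1}/K_j$. By (\ref{fact}) its logarithmic derivative has Taylor series $\mathcal W_j$, and by (\ref{BT}) the eigenvalue is $-\kappa_j^2$. Finally, $M_0$ sends the Cauchy data of any eigenfunction $\phi$ to those of $D_0\phi$. So every eigenvalue of $L_q|_{K_0}$ is a root of (\ref{det}), and no root lies in $[0,\infty)$. \QEDB

\subsection{The solution and its interval of existence}

Let $q$ evolve by (\ref{kdv}). Write a basis of $K_0$ as a column $\Phi$, so that $L_q\Phi=\Lambda\Phi$ with a constant matrix $\Lambda$. Extend $\Phi$ to $\R^2$ by the compatible linear system
\[
\Phi_{xx}=-(\Lambda+q)\Phi,\qquad \Phi_t=(4\Lambda-2q)\Phi_x+q_x\Phi .
\]
Each $K_j$ becomes an $L_q$-invariant space of solutions of $\phi_t=P_q\phi$, and each $\tau_j$ becomes a smooth function on $\R^2$. These objects depend on the initial data and the points $c_j(0)$, but not on the motion of the defects.

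\begin{proposition}\label{main}
For all compatible data and all $C^1$ paths $c_1<\dots<c_n$, the defect KdV equation has a unique maximal solution. It is
\begin{equation}\label{sol}
u_j=q+2(\ln|\tau_j|)_{xx}\quad\text{on } I_j(t),\qquad w_j=\left.\left(\ln|\tau_{j-1}/\tau_j|\right)_x\right|_{x=c_j(t)} .
\end{equation}
Its interval of existence $J$ is the connected component of $0$ in the set where
\[
\Delta(t):=\prod_{j=1}^n\tau_{j-1}(c_j(t),t)\,\tau_j(c_j(t),t)\neq0 .
\]
At a finite endpoint of $J$, there is a $j$ for which $\inf_{I_j(t)}u_j\to-\infty$ and $\|u_j\|_{L^2(I_j(t))}\to\infty$.
\end{proposition}
{\bf Proof}
Let $J'$ be the component of $0$ in the set of times at which no $\tau_j$ vanishes on $I_j(t)$. This set is open by lemma \ref{tau}. On $J'$, the functions (\ref{sol}) solve (\ref{kdv}) and decay rapidly. The ratio $\tau_{j-1}/\tau_j$ solves the Lax pair of $u_j$ at $-\kappa_j^2$, so its logarithmic derivative $W_j$ satisfies (\ref{BT}) and (\ref{gardner}). By lemmas \ref{local} and \ref{rep}, we have a solution with the given data. It is unique by proposition \ref{unique}.

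Let $T$ be a finite endpoint of $J'$. Some $\tau_j(\cdot,T)$ has a zero $x_0\in I_j(T)$, of finite order $r$, and $u_j(x,T)\sim-2r(x-x_0)^{-2}$ near it. Pointwise convergence and Fatou's lemma give both blow-up statements. In particular the solution cannot be continued.

Suppose that $\Delta(T)\neq0$. Then $u_j$ and its derivatives stay bounded at the finite ends of $I_j(t)$ as $t\to T$. Integrating
\[
(u^2)_t=-(2uu_{xx}-u_x^2+4u^3)_x
\]
over $I_j(t)$ bounds the $L^2$ norm, a contradiction. So $\Delta(T)=0$ and $J'=J$. \QEDB

From now on (\ref{fg}) defines $f_j$ and $g_j$ wherever $\tau_j\neq0$. By lemma \ref{tau}, $f_n\sim e^{i\theta}$ and $g_0\sim e^{-i\theta}$ are the Jost solutions of $u_n$ and $u_0$ at every time. Moreover
\begin{equation}\label{transfer}
f_{j-1}=(\partial_x-W_j)f_j,\qquad g_j=-(\partial_x+W_j)g_{j-1},
\end{equation}
and (\ref{scat}) persists by linearity. Thus $a$ and $b$, in this normalization, are constants of motion.

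The discrete data are constant too. Let $k_l$ have multiplicity $r_l$. There are polynomials $\rho_\pm$, depending on $l$ but not on $(x,t)$, such that
\begin{equation}\label{rho}
g_n\equiv\rho_+f_n,\qquad f_0\equiv\rho_-g_0,\qquad \rho_+\rho_-\equiv\Pi\pmod{(k-k_l)^{r_l}} .
\end{equation}
To see this at $t=0$, complete $f_n$ near $k_l$ to a holomorphic basis $(e,f_n)$ with $[e,f_n]=1$. The coefficient of $e$ in $g_n$ is $a$, which gives the first relation. The second is analogous. The third holds because the defect matrices carry $f_n$ to $f_0$ and $g_n$ to $\Pi g_0$. The first relation says that the Laurent coefficients of order less than $r_l$ of $G/N_n-\rho_+F/Q$ lie in $K_n\otimes\C$, and this property does not depend on $(x,t)$. The same argument applies to the second relation, and shows that $g_j$ never has poles in $\C_+$.

\section{Global existence and blow-up}

\subsection{Critical speeds}

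Let $X(t)$ be the largest zero of $\tau_n(\cdot,t)$ and $Y(t)$ the smallest zero of $\tau_0(\cdot,t)$, with $X=-\infty$ or $Y=+\infty$ if there is none. By proposition \ref{main}, $c_n(t)>X(t)$ and $c_1(t)<Y(t)$ on $J$. For $n=1$, the interval $J$ is exactly the component of $0$ in the set where
\begin{equation}\label{channel}
X(t)<c(t)<Y(t).
\end{equation}

To a zero $k_l=\xi_l+i\eta_l$ we assign the speed $v_l=4(\eta_l^2-3\xi_l^2)$, so that $|e^{i\theta(k_l)}|=e^{-\eta_l(x-v_lt)}$. We call $k_l$ \emph{right-regular} if it is imaginary and the principal part of $2k\rho_+/a$ at $k_l$ is a nonnegative multiple of $(k-k_l)^{-1}$. Otherwise it is \emph{right-singular}. The left notions are defined with $\rho_-$. Without defects every zero is regular, because norming constants are positive.

\begin{proposition}\label{speed}
For all $t\in\R$,
\begin{align*}
X(t)&=\max\{v_lt:\ k_l\text{ right-singular}\}+O(\ln(2+|t|)),\\
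Y(t)&=\min\{v_lt:\ k_l\text{ left-singular}\}+O(\ln(2+|t|)),
\end{align*}
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. The errors are $O(1)$ if the zeros concerned are simple.
\end{proposition}
{\bf Proof}
We treat $X$, writing $f=f_n$ and $g=g_n$. The argument for $Y$ is the same after $(x,t)\to(-x,-t)$, with $(g_0,f_0,\rho_-)$ in place of $(f_n,g_n,\rho_+)$. For a symmetric function $h$ put
\[
H(x,t;h)=\sum\Res_{k=k_l}\frac{2k\rho_+}{a}e^{2i\theta}h^2 ,
\]
the sum being over distinct zeros. It is real, and right-regular zeros contribute nonnegative terms.

\emph{Lower bound.} Let $x>X(t)$. Excluding a discrete set of $x$, we may assume that $f(x,t,\cdot)$ does not vanish at $0$ or at any $k_l$. Its zeros in $\C_+$ correspond to Dirichlet eigenvalues of $L_{u_n}$ on $(x,\infty)$. They are finite in number and imaginary, and at each of them
\[
a=gf_x,\qquad f_x\,\partial_kf=-2k\int_x^\infty f^2dx' ;
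\]
the second identity comes from $[f,\partial_kf]_x=-2kf^2$. The function $\Theta=2ike^{2i\theta}g/(af)$ tends to $1$ at infinity. On $\R$ it equals $e^{2i\theta}(\bar f/f-b/a)$ by (\ref{scat}), so $|\Theta|\leq2$ there. Let $h=p(k)/(1-ik)^m$, with $p$ a symmetric polynomial of degree less than $m$. The residue theorem gives
\[
\frac1{2\pi}\int_\R\Theta h^2dk=-H(x,t;h)+\sum_{f=0}\frac{e^{2i\theta}h^2}{\int_x^\infty f^2dx'} .
\]
The last sum is nonnegative. Hence
\begin{equation}\label{pos}
H(x,t;h)\geq-\frac1\pi\int_\R|h|^2dk ,
\end{equation}
and by continuity this holds for every $x>X(t)$.

Let $k_l$ be right-singular. We claim that some symmetric polynomial $h_0$ makes the total residue of $2k\rho_+h_0^2/a$ at $\{k_l,-\bar k_l\}$ negative. If $k_l$ is not imaginary, then $\rho_+(k_l)\neq0$ by (\ref{rho}), and we can give the residue at $k_l$ any argument. If $k_l$ is imaginary and the pole is simple, take $h_0=1$. If the pole has order $r\geq2$, take $h_0=1+s(ik+\eta_l)^{r-1}$, for which the residue is a nonconstant affine function of $s\in\R$.

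By Hermite interpolation, choose $h$ so that $e^{i\theta}h\equiv|e^{i\theta(k_l)}|h_0$ to order $r_l$ at $k_l$ and $-\bar k_l$, and so that $h/a$ is regular at the other zeros. Then $\|h\|_{L^2}\leq C(1+|x|+|t|)^{r_l-1}$, and (\ref{pos}) gives
\[
e^{-2\eta_l(x-v_lt)}\leq C(1+|x|+|t|)^{2r_l-2}\qquad\text{for all }x>X(t).
\]
This is the required lower bound. In particular $X(t)$ is finite.

\emph{Upper bound.} Suppose that $x_0=X(t)$ is finite. The coefficients of $D_n$ have poles of finite order at $x_0$. The largest order $s$ is positive, because $-\partial_x\tau_n/\tau_n$ is a coefficient. So $(x-x_0)^sD_n$ tends to a nonzero operator of order less than $m$. By (\ref{fg}) and (\ref{largek}), the limits
\[
h=\lim_{x\downarrow x_0}(x-x_0)^se^{-i\theta}f,\qquad h^\sharp=\lim_{x\downarrow x_0}(x-x_0)^se^{i\theta}\,\frac{2ikg}{a}
\]
are $O(k^{-1})$, and $h$ is symmetric, holomorphic in $\C_+$ and not identically zero. On $\R$, (\ref{scat}) gives $h^\sharp=\bar h-(b/a)e^{2i\theta}h$. The residue theorem, (\ref{rho}) and (\ref{unit}) yield
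\[
-H(x_0,t;h)=\frac1{2\pi}\int_\R hh^\sharp dk\geq\frac1{2\pi}\int_\R\Big(1-\Big|\frac ba\Big|\Big)|h|^2dk\geq C^{-1}\int_\R\frac{k^2|h|^2}{1+k^2}dk .
\]
By Cauchy's formula for $kh/(k+i)$, the last integral controls the squared moduli of the derivatives of $h$ at the points $k_l$. Dropping the regular terms of $H$, we obtain
\[
1\leq C\sum_{k_l\text{ right-singular}}(1+|x_0|+|t|)^{r_l-1}e^{-2\eta_l(x_0-v_lt)} .
\]
So a right-singular zero exists, and $x_0$ satisfies the upper bound. \QEDB

\subsection{Blow-up along every path}

In the rest of the paper $n=1$, and we write $\tilde u=u_0$, $u=u_1$. If $k_l^2$ is not real, the modulus and the phase of $e^{i\theta(k_l)}$ travel at different speeds. We show that the defect would have to follow both.

\begin{proposition}\label{complex}
Suppose that $a$ has a zero $k_0\in\C_+$ with $\operatorname{Re}k_0>0$. Then, along every path, the solution blows up in both time directions, and
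\[
|J|\leq\frac{C_0}{4|k_0|\operatorname{Im}(k_0^2)},
\]
where
\[
C_0=(2m+4)\sup_{\mu>0}\left|\ln\frac{k_0-i\mu}{k_0+i\mu}\right|+\frac1{\pi\operatorname{Im}k_0}\int_\R\operatorname{arsinh}\frac{|b(k)|}{2|kS(k)|}\,dk<\infty .
\]
For every $\kappa>0$ there are compatible data with such a zero.
\end{proposition}
{\bf Proof}
For $t\in J$ put
\[
R(t,k)=\left.\frac{e^{2i\theta}g_1}{S(k)f_1}\right|_{x=c(t)} .
\]
Then $R=1+O(k^{-1})$, locally uniformly in $t$. The zeros of $f_1$ in $\C_+$ correspond to Dirichlet eigenvalues to the right of the defect. By (\ref{transfer}), those of $g_1$ correspond to Robin eigenvalues to the left. All these zeros are therefore imaginary and simple.

We first show that each of the two functions has at most $m+2$ zeros. At $x=c(t)$ we have $Qf_1=\alpha(\lambda)F+\beta(\lambda)F_x$, with real polynomials $\alpha,\beta$ of degree at most $m/2$. Since $L_q\geq0$, $F$ has no zeros in $\C_+$, and the Weyl function $\mathfrak m=F_x/F$ is a Herglotz function of $\lambda$ whose measure $d\sigma$ has support $[0,\infty)$. Suppose that $\alpha+\beta\mathfrak m$ vanishes at $m+3$ distinct negative points $\lambda_\nu$. Take the divided difference of $\beta(\alpha+\beta\mathfrak m)$ at these points. It annihilates polynomials of degree at most $m+1$, so the Herglotz representation gives
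\[
0=\int_0^\infty\frac{\beta(s)^2\,d\sigma(s)}{\prod_\nu(s-\lambda_\nu)} .
\]
Then $\beta=0$, and hence $\alpha=0$, which is impossible. For $g_1$ use $-G_x/G$ in place of $\mathfrak m$.

For real $k$, (\ref{scat}) gives $|a|-|b|\leq2|kSR|\leq|a|+|b|$. By (\ref{unit}) this means
\[
\big|\ln|R|\big|\leq\operatorname{arsinh}\frac{|b|}{2|kS|} .
\]
The Wronskians $[f_1(-k),f_1(k)]=2ik$ and $[g_1(k),g_1(-k)]=2ik\Pi$ show that $f_1$ and $g_1$ vanish at most simply at $k=0$. The Poisson--Jensen formula therefore applies. In the quadrant $\operatorname{Re}k>0$, $\operatorname{Im}k>0$ it reads
\[
\ln R=\sum\pm\ln\frac{k-i\mu}{k+i\mu}+\frac1{\pi i}\int_\R\frac{\ln|R(t,s)|}{s-k}\,ds ,
\]
where the sum runs over at most $2m+4$ zeros and poles $i\mu$. We use the branch that vanishes at infinity, which is continuous in $t$. Hence $|\ln R(t,k_0)|\leq C_0$ on $J$.

On the other hand, $R(t,k_0)=\rho_+(k_0)e^{2i\theta(k_0)}/S(k_0)$ by (\ref{rho}). For $t,t'\in J$ it follows that
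\[
2|k_0|\,\left|c(t)-c(t')+4k_0^2(t-t')\right|\leq2C_0 .
\]
Since $c$ is real, the imaginary part gives the bound on $|J|$.

For the last claim, take a real $U\in C_c^\infty(\R)$ such that $L_U$ has an eigenvalue $-\eta^2<-\kappa^2$. For large $\ell$, the data
\[
c(0)=0,\qquad w(0)=\kappa,\qquad u(x,0)=U(x-\ell),\qquad \tilde u(x,0)=U(-x-\ell)
\]
are compatible, with $\mathcal W=\kappa$. Since $g_0(x)=f_1(-x)$ at $t=0$, we find
\[
a=\left.\left((\partial_xf_1-\kappa f_1)^2-(k^2+\kappa^2)f_1^2\right)\right|_{x=0}.
\]
This is positive for imaginary $k$ with $|k|>\kappa$. As $\ell\to\infty$, the reflected part of $f_1$ at $x=0$ carries the factor $e^{2ik\ell}$, so $a\to a_U^2S/(2ik)$ locally uniformly in $\C_+$. By Hurwitz's theorem $a$ has zeros near $i\eta$, and they cannot be imaginary. \QEDB

\subsection{A criterion in terms of the initial data}

With all quantities taken at $t=0$, define on $H^1$ of the two half-lines
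\begin{align*}
\mathcal E^{left}[\phi]&=\int_{-\infty}^{c}\left(\phi_x^2+(\kappa^2-\tilde u)\phi^2\right)dx+w\phi(c)^2,\\
\mathcal E^{right}[\phi]&=\int_c^{\infty}\left(\phi_x^2+(\kappa^2-u)\phi^2\right)dx+w\phi(c)^2 .
\end{align*}

\begin{proposition}\label{criterion}
For compatible data with one defect, the following are equivalent:
\begin{enumerate}
\item[(i)] both forms are nonnegative;
\item[(ii)] $J=\R$ for every path;
\item[(iii)] $J=\R$ for the defect at rest.
\end{enumerate}
Suppose instead that $\mathcal E^{right}$ is nonnegative and $\mathcal E^{left}$ is not. Then every path with $\liminf_{t\to+\infty}c(t)/t<4\kappa^2$ leads to blow-up at a positive time. Moreover, there is $v_{cr}\in[4\kappa^2,\infty)$ such that the solution along $c(0)+vt$ exists for all $t\geq0$ if $v>v_{cr}$, and blows up at a positive time if $v<v_{cr}$.
\end{proposition}
{\bf Proof}
At $t=0$, the function $\psi=\tau_0/\tau_1$ solves $L_u\psi=-\kappa^2\psi$ on $[c,\infty)$, with $\psi_x=w\psi$ at $c$. If it has no zero, then $\mathcal E^{right}[\phi]=\int(\phi_x-W\phi)^2dx\geq0$. If it has a zero, cutting it off there gives a function on which the form vanishes but which does not solve the Euler--Lagrange equation. The form then takes negative values. Thus $\mathcal E^{right}\geq0$ exactly when $Y(0)=+\infty$, which by proposition \ref{speed} means that no zero is left-singular. In the same way, using $1/\psi$, $\mathcal E^{left}\geq0$ exactly when no zero is right-singular.

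So (i) implies $X\equiv-\infty$ and $Y\equiv+\infty$, which gives (ii) and hence (iii). Assume (iii). By proposition \ref{complex} all $k_l$ are imaginary, so all $v_l$ are positive. A right-singular zero would give $X(t)\to+\infty$ as $t\to+\infty$, and a left-singular zero would give $Y(t)\to-\infty$ as $t\to-\infty$. Both contradict (\ref{channel}), so (i) holds.

In the remaining case $Y\equiv+\infty$, and some zero is right-singular and left-regular. It has the form $i\eta$. If $\eta<\kappa$, then $\rho_+\rho_->0$ at this zero by (\ref{rho}), so it is simple and also right-regular, a contradiction. Hence $\eta\geq\kappa$, and $X(t)\geq4\kappa^2t-C\ln(2+t)$ for $t\geq0$. The claims follow from (\ref{channel}) with
\[
v_{cr}=\sup_{t>0}\frac{X(t)-c(0)}{t}.
\]
This is finite by proposition \ref{speed}, since $X(t)<c(0)$ for small $t$. \QEDB

{\bf Remark 2.} The constant $4\kappa^2$ is sharp. Take $\tilde u=0$, $W=-\kappa\coth\kappa(x-x_0-4\kappa^2t)$ and $u=-2W_x$, with $x_0<c(0)$. Then $X(t)=x_0+4\kappa^2t$ and $v_{cr}=4\kappa^2$. The case in which only $\mathcal E^{left}$ is nonnegative follows by the reflection $(x,t)\to(-x,-t)$.

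\section{Stability of the peakon solutions}

Xia and Zhou \cite{XZ} found the waves
\begin{equation}\label{peakon}
2p^2\sech^2\left(p|x-4p^2t|+\gamma\right),\qquad c(t)=4p^2t,\quad p>0,\quad\gamma\neq0 .
\end{equation}
For $\gamma>0$ this is a peakon. For $\gamma<0$ it has two smooth humps with an anti-peakon between them. The two conditions used for these waves in \cite{XZ} do not restrict $\kappa$. In the full system, (\ref{D3}) gives $w=p(1-3\tanh^2\gamma)/(2\tanh\gamma)$, after which (\ref{D2}) and (\ref{D4}) hold and (\ref{D1}) becomes
\begin{equation}\label{kappa}
\kappa=p\,|\coth2\gamma| .
\end{equation}
At $t=0$ the corresponding function $W$ is
\[
W_*=\partial_x\ln\psi_*,\qquad \psi_*=e^{px\coth2\gamma}\,\frac{\cosh(px-\gamma)}{\cosh(px+\gamma)} .
\]
We compare two configurations $(\tilde u,u,w)$ by translating their defects to the origin and using the norm of $L^2(\R_-)\times L^2(\R_+)\times\R$.

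\begin{proposition}
Assume (\ref{kappa}).
\begin{enumerate}
\item[(i)] Let $\gamma>0$ and $\epsilon>0$. All compatible data sufficiently close to (\ref{peakon}) have global solutions along every path. Along a suitable $C^1$ path, the solution stays within $\epsilon$ of (\ref{peakon}) for all $t\in\R$.
\item[(ii)] Let $\gamma<0$. Add to the initial field any nonzero function $\chi\geq0$ in $C_c^\infty(-\infty,0)$, however small. Then the solution blows up along $c(t)=4p^2t$, and along every path with $\liminf_{t\to+\infty}c(t)/t<4\kappa^2$.
\end{enumerate}
\end{proposition}
{\bf Proof}
(i) Take $c(0)=0$. Here $W_*\to\kappa$ at both ends, so $\exp(-2\int_y^xW_*)\leq Ce^{-\kappa(x-y)}$ for $x\geq y$. Let $\delta u$ and $\delta\tilde u$ be the initial perturbations. With $W=W_*+z$, equations (\ref{BT}) become
\begin{equation}\label{z}
z_x+2W_*z+z^2=-\delta u\quad(x>0),\qquad z_x-2W_*z-z^2=\delta\tilde u\quad(x<0),
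\end{equation}
with $z(0)$ small. By the kernel bound, the linear parts have inverses bounded from $L^2\times\R$ to $H^1$. The contraction principle gives a solution $z$ that is small in $H^1(\R)$. Thus $W$ has no poles, both forms are nonnegative, and the solution is global by proposition \ref{criterion}.

The field $u=q+2(\ln|\tau_1|)_{xx}$ is now a Schwartz solution of (\ref{kdv}) on the whole line. At $t=0$ it is close in $L^2$ to $u_*=2p^2\sech^2(px+\gamma)$. KdV solitons are orbitally stable in $L^2$ \cite{MV}: there are shifts $c(t)$ such that $\sup_t\|u(\cdot+c(t),t)-u_*\|_{L^2}$ tends to zero with the initial distance. A partition of unity in $t$ makes $c$ smooth, with $c(0)=0$. We take it as the path.

By lemma \ref{tau}, $W(x,t)\to\kappa$ as $x\to-\infty$ for every $t$. The first equation of (\ref{BT}) has only one solution with this limit, namely the logarithmic derivative of the Jost solution. Apply the contraction argument to the first equation of (\ref{z}) on the whole line, with $\delta u=u(\cdot+c(t),t)-u_*$. It shows that $W(\cdot+c(t),t)-W_*$ is small in $H^1$, uniformly in $t$. This controls $\tilde u=u+2W_x$ and $w$.

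(ii) The perturbed data are compatible, and $\mathcal E^{right}\geq0$ is unchanged. Now $W_*\to-\kappa$, so $1/\psi_*$ belongs to $H^1(\R_-)$, and the unperturbed left form vanishes on it. After the perturbation,
\[
\mathcal E^{left}[1/\psi_*]=-\int\chi\psi_*^{-2}dx<0 .
\]
Proposition \ref{criterion} applies, and $4p^2<4\kappa^2$ by (\ref{kappa}). \QEDB

\section{Concluding remarks}

Every smooth, rapidly decaying solution of the KdV equation with time-dependent B\"acklund defects is cut out of a chain of Darboux--Crum transforms of one Schwartz solution on the line. The paths decide which part of each transform is seen, and so whether a pole is ever reached.

Propositions \ref{complex} and \ref{criterion} are proved for one defect only. We do not know whether several defects can support a non-real eigenvalue for all time. Data of finite regularity, colliding defects, and the parameter range $\kappa^2\leq0$ are also not covered here.

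{\small
\begin{thebibliography}{99}
\bibitem{BCZ2004} P. Bowcock, E. Corrigan and C. Zambon, Classically integrable field theories with defects, Int. J. Mod. Phys. A 19, Suppl. 2 (2004) 82--91.
\bibitem{CZ2006} E. Corrigan and C. Zambon, Jump-defects in the nonlinear Schr\"odinger model and other non-relativistic field theories, Nonlinearity 19 (2006) 1447--1469.
\bibitem{HK2008} I. Habibullin and A. Kundu, Quantum and classical integrable sine-Gordon model with defect, Nucl. Phys. B 795 (2008) 549--568.
\bibitem{Caudrelier2008} V. Caudrelier, On a systematic approach to defects in classical integrable field theories, Int. J. Geom. Methods Mod. Phys. 5 (2008) 1085--1108.
\bibitem{AD2012} J. Avan and A. Doikou, Liouville integrable defects: the non-linear Schr\"odinger paradigm, JHEP 01 (2012) 040.
\bibitem{CK2015} V. Caudrelier and A. Kundu, A multisymplectic approach to defects in integrable classical field theory, JHEP 02 (2015) 088.
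\bibitem{BCZ2005} P. Bowcock, E. Corrigan and C. Zambon, Some aspects of jump-defects in the quantum sine-Gordon model, JHEP 08 (2005) 023.
\bibitem{XZ} B. Xia and R. Zhou, Time-dependent defects in integrable soliton equations, arXiv:1908.05578.
\bibitem{Gruner} K. T. Gruner, Soliton solutions of the nonlinear Schr\"odinger equation with defect conditions, arXiv:1908.05101.
\bibitem{CP2017} E. Corrigan and R. Parini, Type I integrable defects and finite-gap solutions for KdV and sine-Gordon models, J. Phys. A 50 (2017) 284001.
\bibitem{APP} V. A. Arkad'ev, A. K. Pogrebkov and M. K. Polivanov, Singular solutions of the KdV equation and the inverse scattering method, Zap. Nauchn. Sem. LOMI 133 (1984) 17--37.
\bibitem{GN} P. G. Grinevich and S. P. Novikov, Singular soliton operators and indefinite metrics, Bull. Braz. Math. Soc. 44 (2013) 809--840.
\bibitem{GSS} F. Gesztesy, W. Schweiger and B. Simon, Commutation methods applied to the mKdV-equation, Trans. Amer. Math. Soc. 324 (1991) 465--525.
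\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin and P. Topalov, The Miura map on the line, Int. Math. Res. Not. 2005, 3091--3133.
\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, Adv. Math. Suppl. Stud. 8 (1983) 93--128.
\bibitem{Zhou} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989) 966--986.
\bibitem{Marchenko} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, Basel, 1986.
\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979) 121--251.
\bibitem{Crum} M. M. Crum, Associated Sturm--Liouville systems, Quart. J. Math. 6 (1955) 121--127.
\bibitem{MS1991} V. B. Matveev and M. A. Salle, Darboux Transformations and Solitons, Springer, Berlin, 1991.
\bibitem{Miura} R. M. Miura, Korteweg-de Vries equation and generalizations. I, J. Math. Phys. 9 (1968) 1202--1204.
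\bibitem{MV} F. Merle and L. Vega, $L^2$ stability of solitons for KdV equation, Int. Math. Res. Not. 2003, 735--753.
\end{thebibliography}
}
\end{document}
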